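\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Uniqueness of the symplectic representation]
{A short proof of the uniqueness of the symplectic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of Korkmaz's theorem that, in genus $g\geq 3$, the symplectic representation is the only nontrivial $2g$--dimensional complex representation of the mapping class group. The argument also proves the triviality of representations of smaller dimension, and it excludes faithful representations of dimension at most $3g-3$.
\end{abstract}

\maketitle

\section{Introduction and the results}

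Let $S$ be a compact connected oriented surface of genus $g$, with any number of boundary components and of interior marked points. Its \emph{mapping class group} $\Mod(S)$ consists of the orientation--preserving diffeomorphisms that fix the boundary and the marked points pointwise, modulo isotopies that do the same. Write $\bar S$ for the closed surface obtained by capping the boundary and erasing the marked points. The action on $H=H_1(\bar S;\C)$ is the \emph{symplectic representation} $P:\Mod(S)\to\GL(H)\cong\GL(2g,\C)$. The purpose of this paper is to give a simple proof of the following theorem of Korkmaz.

\begin{Theorem}[\cite{k2}]\label{thm:1}
For $g\geq 3$, every nontrivial homomorphism $\Mod(S)\to\GL(2g,\C)$ is conjugate to $P$.
\end{Theorem}

A little more work recovers the second result of his paper.

\begin{Theorem}[\cite{k2}]\label{thm:2}
For $g\geq 3$ and $n\leq 3g-3$, no homomorphism $\Mod(S)\to\GL(n,\C)$ is injective.
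\end{Theorem}

Korkmaz's proof of Theorem~\ref{thm:1} starts from the next result, due to Franks--Handel and to himself. We do not assume it: it is proved by the same argument as Theorem~\ref{thm:1}.

\begin{Theorem}[\cite{fh,k1}]\label{thm:3}
For $g\geq 2$ and $n\leq 2g-1$, every homomorphism $\Mod(S)\to\GL(n,\C)$ has cyclic image. The image is trivial if $g\geq 3$.
\end{Theorem}

The proof in~\cite{k2} goes through the possible eigenvalues and eigenspace dimensions of the image of a Dehn twist, with a separate analysis in genus three. It then descends to the integral symplectic group using the Birman exact sequences and Johnson's generators of the Torelli group. Morris~\cite{mor} recently gave another proof, which shortens the case analysis by means of variations of Hodge structure and the cohomological rigidity of $P$. Building on Theorems~\ref{thm:1} and~\ref{thm:3}, Kasahara~\cite{kas}, Kaufmann--Salter--Zhang--Zhong~\cite{kszz} and Brevidelli~\cite{br} classified representations in higher dimensions, reaching $4g-4$ for $g\geq4$ and at most one boundary component. A quadratic bound in place of that of Theorem~\ref{thm:2} is also obtained in~\cite{br}.

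Two observations replace the case analysis. First, when a handle is removed from $S$, the restricted representation has a composition factor so large that it can occur only once. This forces a nonseparating twist to act as a scalar plus an operator of rank one. Second, a dimension count along a chain of curves shows that this operator is nilpotent. The braid relations then determine the representation on generators. Apart from the basic properties of Dehn twists, the proof of Theorem~\ref{thm:1} uses only the Humphries generators and the fact that $\Mod(S)$ is perfect. It works without change over any algebraically closed field.

Several ingredients are borrowed. Induction by removal of a handle comes from~\cite{fh,k1}. Lemma~\ref{lem:move}(i) is a version, for images, of Korkmaz's lemma on eigenspaces, and Lemma~\ref{lem:main} plays the role of the main lemma of~\cite{k2}. Studying the images of the generators minus a scalar, and reducing to rank one, is the method of Formanek~\cite{for} and Sysoeva~\cite{sys} for braid groups.

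Section~\ref{sec:lin} contains two lemmas of linear algebra, and Section~\ref{sec:mcg} collects what we need about $\Mod(S)$. Section~\ref{sec:im} deals with the rank one case. Theorems~\ref{thm:3} and~\ref{thm:1} are proved in Section~\ref{sec:unique}. Section~\ref{sec:nonf}, on which nothing earlier depends, proves Theorem~\ref{thm:2}.

\section{Preliminaries in linear algebra}\label{sec:lin}

All vector spaces are complex and finite--dimensional. We say that a simple module \emph{occurs} in a module if it is one of its composition factors.

\begin{lemma}\label{lem:once}
Let $V$ be a module over a group $G$, and let $W$ be a simple module that occurs exactly once in $V$. Let $A$ and $B$ be $G$--automorphisms of $V$ with $ABA=BAB$. Then $A$ has an eigenvalue $\lambda$ such that
\[
\dim\big((A-\lambda I)V+(B-\lambda I)V\big)\leq \dim V-\dim W.
\]
\end{lemma}

\begin{proof}
Some product of operators $A-\lambda I$ is zero. If $W$ occurred in none of their kernels, then, applying them one after another, we would find that $W$ occurs in every successive image of $V$, including the last one, which is zero. So $W$ occurs in $\ker(A-\lambda I)$ for some $\lambda$. Since it occurs only once in $V$, it does not occur in $(A-\lambda I)V\cong V/\ker(A-\lambda I)$.

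The $G$--automorphism $AB$ conjugates $A$ to $B$, so the submodule $(B-\lambda I)V$ is isomorphic to $(A-\lambda I)V$. Hence $W$ does not occur in the sum of these two submodules, and it must occur in the quotient of $V$ by that sum.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $U_1,\ldots,U_k$ be subspaces of $V$. Suppose that for each $j$ some endomorphism of $V$ is injective on $U_j$ and vanishes on $U_{j+1},\ldots,U_k$. Then the sum $U_1+\cdots+U_k$ is direct.
\end{lemma}

\begin{proof}
Given $v_1+\cdots+v_k=0$ with $v_j\in U_j$, apply the endomorphisms in order to get $v_1=0$, then $v_2=0$, and so on.
\end{proof}

\section{The mapping class group results}\label{sec:mcg}

A \emph{curve} is a simple closed curve in the interior of $S$ that avoids the marked points, and $t_c$ is the right Dehn twist about a curve $c$. Two curves \emph{meet once} if they intersect transversely in a single point; both are then nonseparating. A \emph{chain} is a sequence of curves in which consecutive curves meet once and all other pairs are disjoint. The surface $S$ contains a chain of length $2g+1$.

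We use the following standard facts~\cite[Chapters 1, 3 and 6]{fm}.
\begin{itemize}
\item We have $ft_cf^{-1}=t_{f(c)}$ for $f\in\Mod(S)$. Twists about disjoint curves commute. If $a$ and $b$ meet once, then $t_at_bt_a=t_bt_at_b$; equivalently, $t_at_b$ conjugates $t_a$ to $t_b$.
\item (\emph{Change of coordinates}) Up to isotopy, $\Mod(S)$ acts transitively on nonseparating curves, and on ordered pairs of curves that meet once.
\item With the appropriate sign convention for the intersection form $\langle\,,\rangle$ on $H$, we have $P(t_c)x=x+\langle c,x\rangle [c]$ for either orientation of $c$.
\end{itemize}
If $R$ is a subsurface of $S$, then $\Mod(R)$ acts on any representation of $\Mod(S)$, through extension of diffeomorphisms by the identity.

The next statement records the properties of the Humphries generators that we need. See~\cite{hum} for closed surfaces, and \cite[Corollary 4.16]{fm} or \cite[Section 2.2]{as} in general.

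\begin{theorem}\label{thm:gen}
If $g\geq 2$, then $\Mod(S)$ is generated by the twists about a finite set $\cC$ of nonseparating curves with the following properties. Any two curves of $\cC$ are disjoint or meet once, the graph on $\cC$ whose edges are the pairs that meet once is a tree, and the homology classes of the curves span $H$.
\end{theorem}

Explicitly, $\cC$ consists of a chain of length $2g$ and some further pairwise disjoint curves, each meeting just one curve of the chain.

\begin{theorem}[\cite{pow}, {\cite[Theorem 5.1]{ksurvey}}]\label{thm:perfect}
If $g\geq 3$, then $\Mod(S)$ has no nontrivial abelian quotient.
\end{theorem}

For a homomorphism $\phi$ defined on $\Mod(S)$ we put $L_c=\phi(t_c)$. For the curves $c_i$ of a chain we abbreviate the subscript $c_i$ to $i$. The following lemma is known~\cite{km}, and we include its proof.

\begin{lemma}\label{lem:cyclic}
Let $g\geq 2$, and let $Q$ be the image of a homomorphism $\phi$ defined on $\Mod(S)$.
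\begin{enumerate}
\item[(i)] If $L_a$ and $L_b$ commute for some curves $a,b$ that meet once, then $Q$ is cyclic.
\item[(ii)] If $Q$ is solvable, then it is cyclic. In particular, a representation with noncyclic image has a composition factor of dimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The braid relation gives $L_a=L_b$. By change of coordinates this holds for every pair that meets once. As the tree $\cC$ is connected, all generators have the same image.

(ii) Suppose first that the commutator subgroup $Q'$ is abelian, and take a chain $c_1,c_2,c_3,c_4$. The $L_i$ are conjugate in $Q$, so $x=L_1L_2^{-1}$ and $y=L_1L_4^{-1}$ lie in $Q'$. Thus $x$ commutes with $y$. It also commutes with $L_4$, and hence with $L_1=yL_4$. So $L_1$ commutes with $L_2$, and $Q$ is cyclic by (i). In general, this case applied to $Q/Q''$ gives $Q'=Q''$. For solvable $Q$ it follows that $Q'=1$, and (i) applies. Finally, a representation whose composition factors are all one--dimensional is triangular, so it has solvable image.
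\end{proof}

\section{The images of $\phi(t_c)-\lambda I$}\label{sec:im}

In this section $g\geq 2$, and $\phi:\Mod(S)\to\GL(V)$ is an \emph{irreducible} representation of dimension $n\geq 2$. In particular, its image is not cyclic. The operators $L_c$ with $c$ nonseparating are all conjugate. Fix an eigenvalue $\lambda$ of these operators and put
\[
N_c=L_c-\lambda I,\qquad U_c=N_cV.
\]
Then $\phi(f)U_c=U_{f(c)}$ for all $f\in\Mod(S)$. Thus the $U_c$ all have the same dimension, and $U_c$ is invariant under $L_c$ and under $L_d$ for every $d$ disjoint from $c$. Since $\lambda$ is an eigenvalue and the generators are not all scalar, we have $0\neq U_c\neq V$.

\begin{lemma}\label{lem:move}
\leavevmode
\begin{enumerate}
\item[(i)] If $a$ and $b$ meet once, then $U_b$ is not $L_a$--invariant. In particular, $U_a\neq U_b$ and $N_aU_b\neq 0$.
\item[(ii)] Suppose that the $U_c$ are lines. Let $c$ and $d$ be disjoint nonseparating curves, and suppose that some curve meets one of them once and misses the other. Then $N_cN_d=N_dN_c=0$.
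\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $U_a=L_bL_aU_b=U_b$. By change of coordinates the same holds for every pair that meets once, so the spaces $U_c$, $c\in\cC$, coincide. This common space is invariant under all generators, contradicting irreducibility.

(ii) The twist about the third curve preserves one of $U_c$, $U_d$ and, by (i), does not preserve the other. So the two lines are distinct. The image of $N_cN_d=N_dN_c$ lies in both.
\end{proof}

\begin{lemma}\label{lem:chain}
Suppose that the $U_c$ are lines. Then $n\geq 2g$. If $n=2g$ and $g\geq 3$, then $N_c^2=0$ for every nonseparating curve $c$.
\end{lemma}

\begin{proof}
Take a chain $c_1,\ldots,c_{2g+1}$, and let $u_i$ span $U_i$. In a path with at least five vertices, no two vertices have the same set of neighbors. So Lemma~\ref{lem:move} gives
\begin{equation}\label{eq:chain}
N_iu_{i+1}\neq 0,\qquad N_iu_j=0\quad\text{for } |i-j|\geq 2.
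\end{equation}
By Lemma~\ref{lem:tri}, the vectors $u_2,\ldots,u_{2g+1}$ are linearly independent. Hence $n\geq 2g$.

Now let $n=2g$ and $g\geq 3$, so that these vectors form a basis. Let $d$ be one of the two boundary components of a thin regular neighborhood of $c_1\cup c_2\cup c_3$. It meets $c_4$ once and misses the other $c_j$. Lemma~\ref{lem:move}(ii) shows that
\[
N_jN_d=N_dN_j=0\quad\text{for all } j\neq 4;
\]
as the third curve, use $c_2$ if $j=3$, use $c_6$ if $j=5$, and use $c_4$ otherwise. Let $u=\sum_{j=2}^{2g+1}x_ju_j$ span $U_d$. It is killed by $N_1$, $N_2$ and $N_3$. Applying these in turn and using~\eqref{eq:chain}, we get $x_2=x_3=x_4=0$. So $u$ is a combination of $u_5,\ldots,u_{2g+1}$, all of which are killed by $N_d$. Therefore $N_d^2=0$, and every $N_c$ is conjugate to $N_d$.
\end{proof}

\subsection{The main lemma}
The next lemma recognizes the symplectic representation. It makes no assumption on $n$.

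\begin{lemma}\label{lem:main}
Let $g\geq 3$. If the $U_c$ are lines and $N_c^2=0$, then $\phi$ is conjugate to $P$.
\end{lemma}

\begin{proof}
Orient the curves of $\cC$. For $c\in\cC$ write
\[
\lambda^{-1}L_cv=v+\alpha_c(v)u_c,
\]
where $u_c$ spans $U_c$ and $\alpha_c$ is a nonzero linear form. We first arrange that
\begin{equation}\label{eq:gram}
\alpha_c(u_d)=\langle c,d\rangle\quad\text{for all } c,d\in\cC.
\end{equation}
If $c$ and $d$ are equal or disjoint, then the nilpotent operator $N_c$ preserves the line $U_d$, and so kills it. Both sides of~\eqref{eq:gram} are then zero. If $c$ and $d$ meet once, then
\[
\lambda^{-2}L_cL_du_c=\big(1+\alpha_c(u_d)\alpha_d(u_c)\big)u_c+\alpha_d(u_c)u_d
\]
lies in $L_cL_dU_c=U_d$. Since $U_c\neq U_d$, we get $\alpha_c(u_d)\alpha_d(u_c)=-1$. We may replace any pair $(u_d,\alpha_d)$ by $(su_d,s^{-1}\alpha_d)$ with $s\neq0$. Choose a root of the tree $\cC$ and, working outward, rescale so that $\alpha_c(u_d)=\langle c,d\rangle=\pm1$ whenever $c$ is the parent of $d$. Then also $\alpha_d(u_c)=\langle d,c\rangle$, and~\eqref{eq:gram} holds.

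The span of the $u_c$ and the common kernel of the $\alpha_c$ are invariant under all generators. So the first is $V$ and the second is $0$. Likewise, the classes $[c]$ span $H$, on which the intersection form is nondegenerate. Hence, for any scalars $x_d$, $d\in\cC$,
\[
\sum_d x_du_d=0
\iff \sum_d x_d\langle c,d\rangle=0\ \text{ for all } c\in\cC
\iff \sum_d x_d[d]=0.
\]
Thus $u_d\mapsto[d]$ defines an isomorphism $V\to H$. By~\eqref{eq:gram} it turns $L_c$ into $\lambda P(t_c)$ for each $c\in\cC$. Under this identification $\phi(f)=\chi(f)P(f)$ for a homomorphism $\chi:\Mod(S)\to\C^*$, and $\chi$ is trivial by Theorem~\ref{thm:perfect}.
\end{proof}

\section{Uniqueness of the symplectic representation}\label{sec:unique}

We keep the notation of Section~\ref{sec:im}. Fix curves $a$ and $b$ that meet once, and let $R$ be the complement of an open regular neighborhood of $a\cup b$. It is a connected surface of genus $g-1$, and the action of $\Mod(R)$ commutes with $L_a$ and $L_b$. Since $R$ contains two curves that meet once, Lemma~\ref{lem:cyclic}(i) shows that $\Mod(R)$ has \emph{nonabelian} image in every irreducible representation of $\Mod(S)$ of dimension at least two.

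\begin{lemma}\label{lem:step}
Let $g\geq 3$, and assume Theorem~\ref{thm:3} in genus $g-1$. If $\phi$ is irreducible of dimension $n$ with $2\leq n\leq 4g-5$, then $\lambda$ can be chosen so that
\[
\dim(U_a+U_b)\leq n-2g+2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cyclic}(ii), the $\Mod(R)$--module $V$ has a composition factor $W$ of dimension at least two. The image of $\Mod(R)$ in $\GL(W)$ is not cyclic, so the assumption gives $\dim W\geq 2g-2>n/2$. Hence $W$ occurs exactly once. Apply Lemma~\ref{lem:once} with $G=\Mod(R)$, $A=L_a$ and $B=L_b$.
\end{proof}

Note that $2g\leq 4g-5$ for every $g\geq 3$.

\subsection{Proof of Theorem~\ref{thm:3}}
By Lemma~\ref{lem:cyclic}(ii) and Theorem~\ref{thm:perfect}, it is enough to rule out an irreducible representation of dimension $n$ with $2\leq n\leq 2g-1$. We use induction on $g$, for all surfaces at once.

Let $g=2$, so that $n\leq 3$. The centralizer of $L_a$ contains the nonabelian image of $\Mod(R)$. A matrix whose eigenspaces are all lines commutes only with polynomials in itself, so $L_a$ has an eigenspace of dimension at least two. For the corresponding eigenvalue, $U_a$ is a line. Lemma~\ref{lem:chain} gives $n\geq 4$, a contradiction.

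If $g\geq 3$, then Lemma~\ref{lem:step} gives $\dim(U_a+U_b)\leq 1$. This is impossible, because $U_a$ and $U_b$ are nonzero and distinct. \qed

\subsection{Proof of Theorem~\ref{thm:1}}
Let $\phi$ be a nontrivial representation of dimension $2g$. Its image is not cyclic, by Theorem~\ref{thm:perfect}, so it has a composition factor of dimension at least two. By Theorem~\ref{thm:3} this factor has dimension $2g$; that is, $\phi$ is irreducible.

Lemma~\ref{lem:step} now gives $\dim(U_a+U_b)\leq 2$. The spaces $U_a$ and $U_b$ are distinct and have the same dimension, so they are lines. Then $N_c^2=0$ by Lemma~\ref{lem:chain}, and $\phi$ is conjugate to $P$ by Lemma~\ref{lem:main}. \qed

\section{Non--faithful representations: proof of Theorem~\ref{thm:2}}\label{sec:nonf}

We deduce Theorem~\ref{thm:2} from the following statement. For surfaces with at most one boundary component and no marked points it is contained in~\cite[Theorem E]{br}. The identity~\eqref{eq:zero} below is the one studied in that paper.

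\begin{theorem}\label{thm:irr}
Let $g\geq 4$. Every irreducible representation of $\Mod(S)$ of dimension $n$ with $2\leq n\leq 4g-5$ is conjugate to $P$.
\end{theorem}

\begin{proof}
Choose $\lambda$ as in Lemma~\ref{lem:step}, so that $\dim U_c\leq 2g-3$. The surface obtained by cutting $S$ along a nonseparating curve $c$ has genus $g-1\geq3$. Its mapping class group preserves $U_c$, and acts trivially there by Theorem~\ref{thm:3}. Hence $(L_d-I)(L_c-\lambda I)=0$ whenever $d$ is equal to or disjoint from $c$.

Take a chain $c_1,\ldots,c_{2g+1}$. Subtracting the identities for $(c,d)=(c_1,c_3)$ and $(c_3,c_1)$ gives $(\lambda-1)(L_1-L_3)=0$. Now $L_4$ commutes with $L_1$ but, by Lemma~\ref{lem:cyclic}(i), not with $L_3$. So $\lambda=1$, and for nonseparating curves $c$ and $d$ we have
\begin{equation}\label{eq:zero}
N_dN_c=0\quad\text{if $c$ and $d$ are equal or disjoint.}
\end{equation}

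Let $a,b\in\cC$ meet once. A tree has no triangles, so each curve of $\cC$ is equal to or disjoint from one of $a$ and $b$. By~\eqref{eq:zero}, every generator fixes $U_a\cap U_b$ pointwise, and therefore $U_a\cap U_b=0$. If $v\in U_b$ and $N_av=0$, then $v=L_bL_av\in U_a$, so $v=0$. Thus $N_a$ is injective on $U_b$, and by change of coordinates this holds for every pair that meets once.

Together with~\eqref{eq:zero} and Lemma~\ref{lem:tri}, this shows that $U_2+\cdots+U_{2g+1}$ is direct. Hence $2g\dim U_c\leq n<4g$. So the $U_c$ are lines, and Lemma~\ref{lem:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $g=3$ then $n\leq 2g$, and if $g\geq 4$ then $n\leq 4g-5$. By Theorems~\ref{thm:1}, \ref{thm:3} and~\ref{thm:irr}, every composition factor of the given representation is trivial or conjugate to $P$. So $\ker P$ acts by upper unitriangular matrices in a suitable basis, and its image is nilpotent. But $\ker P$ contains the twists about two separating curves of geometric intersection number at least two, and these generate a free group of rank two~\cite[Theorem 3.14]{fm}. The representation is therefore not injective.
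\end{proof}

\end{document}
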